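\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lip}{\|\varphi\|_{\mathrm{Lip}}}

\begin{document}
\title{Betweenness centrality and unstable periodic orbits\\ in recurrence networks of hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that recurrence networks with a small threshold reveal the unstable periodic orbits of a chaotic system. For betweenness centrality, we establish the exact form of this relationship on all mixing hyperbolic strange attractors of surface diffeomorphisms, with any norm and any embedding. The betweenness-weighted distribution of states converges at a power-law rate to the Bowen--Marcus measure, which is generically singular to the natural measure. With a suitable time lag, betweenness-weighted averages converge to unweighted averages over the periodic orbits. Betweenness is suppressed near a periodic orbit exactly when its Lyapunov exponent is below the topological entropy, and the local scaling of the network yields both Floquet exponents in units of this entropy. These results hold for thresholds down to the sharp exponent at which the network becomes disconnected.
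\end{abstract}

\maketitle

Representing a time series as a graph makes the tools of network theory available for the study of dynamical systems \cite{Zou2019}. Among the constructions in use, \textit{recurrence networks} \cite{Marwan2009,Donner2010NJP} are tied most directly to phase space geometry. Their vertices are the observed states $\bx_1,\dots,\bx_N$, and two different vertices are linked if the corresponding entry of
\begin{equation}
R_{i,j}(\eps)=\Theta(\eps-\|\bx_i-\bx_j\|)
\end{equation}
equals one. This work concerns the betweenness centrality \cite{Freeman1977}
\begin{equation}
b_v=\sum_{i\ne j;\ i,j\neq v}\frac{\sigma_{ij}(v)}{\sigma_{ij}},
\label{bdef}
\end{equation}
where $\sigma_{ij}$ counts the shortest paths from $i$ to $j$, and $\sigma_{ij}(v)$ counts those passing through $v$.

From simulations of the Lorenz and R\"ossler systems, Donner \textit{et al.}\ \cite{Donner2010} concluded that network measures expose invariant objects such as unstable periodic orbits (UPOs) if $\eps$ is small, and they recommended edge densities $\rho\lesssim0.05$. They observed reduced values of $b_v$ near UPOs of low period, but found no universal relationship between the two. Later studies have connected the clustering coefficient with local dimensions \cite{Donner2011} and have refined the choice of $\eps$ \cite{Donges2012,Eroglu2014,Jacob2016,Kraemer2018}. For betweenness, the available theory replaces shortest paths by geodesics in a path-connected domain that carries a density \cite{Donges2012,Giles2015,Verbavatz2022}. It does not cover an attractor with a transversal Cantor structure. There, shortest paths must jump between unstable manifolds, and the possible jumps change with $\eps$. To our knowledge, the limit of betweenness on such an attractor has not been identified before.

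We determine this limit and its relationship with the UPOs. The main step is to show that, over distances growing like a power of $1/\eps$, every shortest path follows one unstable manifold and reverses its direction only a bounded number of times.

\paragraph*{Setting and results.}
Let $f$ be a $C^3$ diffeomorphism of a compact connected surface. Let $\Lambda$ be a topologically mixing hyperbolic attractor that is neither a point nor the whole surface. Examples are the attractors of Plykin type, which also occur in stroboscopic maps of driven systems \cite{Plykin1974,Kuznetsov2012}. A neighborhood of $\Lambda$ is observed through an arbitrary $C^2$ embedding into $\mathbb{R}^m$, e.g., a delay embedding. Distances, balls $B_r$, and arc length $\ell$ refer to an arbitrary norm on $\mathbb{R}^m$. The states obey $\bx_{i+1}=f(\bx_i)$, with $\bx_1$ drawn from the natural (Sinai--Ruelle--Bowen) measure $\mu$.

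We write $h$ for the topological entropy of $f$ on $\Lambda$, and $\lambda_u(\bp)>0>\lambda_s(\bp)$ for the Floquet exponents of a periodic point $\bp\in\Lambda$. We put
\begin{equation}
D=1+\sup_{\bp}\frac{\lambda_u(\bp)}{|\lambda_s(\bp)|}.
\end{equation}
For a function $\varphi$ on $\Lambda$, $\mu(\varphi)$ is its integral, and $\Lip$ is the sum of its supremum norm and its Lipschitz constant. The constants $C,c>0$ and $\vartheta\in(0,1)$ may change from line to line, and $X\asymp Y$ means $Y/C\le X\le CY$.

Fix $0<z<1/D$. We prove that there are $C,c,\kappa,\eps_0,r_0>0$ such that the following holds almost surely, for all large $N$ and all thresholds
\begin{equation}
N^{-z}\le\eps\le\eps_0 .
\label{window}
\end{equation}

(i) The network is connected. The exponent $1/D$ is sharp: if instead $\eps=N^{-z}$ with $z>1/D$, the probability that the network is connected tends to zero.

(ii) For every Lipschitz function $\varphi$,
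\begin{equation}
\left|\frac{\sum_v b_v\varphi(\bx_v)}{\sum_v b_v}-\nu(\varphi)\right|\le C\Lip\,\eps^{c}.
\label{main}
\end{equation}
Here $\nu$ is the Bowen--Marcus measure \cite{Marcus1975,BowenMarcus1977}, i.e., the limiting distribution of arc length along long pieces of unstable manifold. It is defined in Eq.~(\ref{nu}).

(iii) With the lag $k=\lfloor\kappa\ln(1/\eps)\rfloor$ and $\bx_{v-k}=f^{-k}(\bx_v)$,
\begin{equation}
\left|\frac{\sum_v b_v\varphi(\bx_{v-k})}{\sum_v b_v}-\mu_0(\varphi)\right|\le C\Lip\,\eps^{c},
\label{lag}
\end{equation}
where $\mu_0$ is the measure of maximal entropy. By Bowen's theorem \cite{Bowen1971}, $\mu_0(\varphi)$ is the limit, as $n\to\infty$, of the unweighted average of $\varphi$ over all $\bp\in\Lambda$ with $f^n(\bp)=\bp$. It depends on neither the norm nor the embedding.

(iv) For every periodic point $\bp$ and $\eps^\kappa\le r\le r_0$,
\begin{align}
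\frac{\#\{v:\bx_v\in B_r(\bp)\}}{N}&\asymp r^{D_\mu(\bp)},&
D_\mu&=1+\frac{\lambda_u}{|\lambda_s|},\label{scalmu}\\
\frac{\sum_{\bx_v\in B_r(\bp)}b_v}{\sum_v b_v}&\asymp r^{D_\nu(\bp)},&
D_\nu&=1+\frac{h}{|\lambda_s|},\label{scalnu}
\end{align}
with constants that may depend on $\bp$. The first exponent is the known local dimension of $\mu$ at a UPO \cite{Grebogi1988}.

\paragraph*{Measures on the attractor.}
We use three standard facts about hyperbolic attractors on surfaces.

(a) $\Lambda$ is connected and nowhere dense. For some $\alpha\in(0,1]$, it is covered by finitely many $C^{1+\alpha}$ charts with coordinates $(s,t)$, in each of which it is the product of an $s$-interval and a Cantor set $T$. The lines with constant $t\in T$, called \textit{strands}, are pieces of unstable manifolds \cite{PalisTakens,PintoRand}. Moreover, $T$ is porous: there is $\theta>0$ such that every interval $I$ of the $t$-axis contains an open interval of length $\theta|I|$ disjoint from $T$. Indeed, by compactness every stable arc of a fixed length contains a gap of definite size, and bounded distortion of $f^n$ carries this to all smaller scales.

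(b) $\Lambda$ has a Markov partition into arbitrarily small rectangles, whose unstable fibers are arcs \cite{Bowen1975,PalisTakens}. These \textit{plaques} $P_\omega$ are labeled by past itineraries $\omega=(\dots,\omega_{-1},\omega_0)$. The arc $f^nP_\omega$ is the union of the plaques $P_{\omega\mathsf{w}}$, where $\mathsf{w}$ runs through the admissible continuations of length $n$, and these plaques overlap only at endpoints. The transition matrix $M$ is primitive, so that
\begin{equation}
(M^n)_{ij}=e^{nh}u^+_iu^-_j\,[1+O(\vartheta^n)],
\label{PF}
\end{equation}
with positive right and left eigenvectors $u^+,u^-$ normalized by $\sum_iu_i^-=\sum_iu_i^-u_i^+=1$. The measure $\mu_0$ gives an admissible word $i_0\dots i_n$ the weight $u^-_{i_0}u^+_{i_n}e^{-nh}$.

(c) $\mu$ is a Gibbs measure: the weight of a word is $\asymp$ the inverse of the unstable expansion along it. The conditional densities of $\mu$ on the strands of a chart are bounded away from zero and infinity \cite{Bowen1975,PesinSinai}.

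Let $\nu^\perp$ be the probability measure on pasts that gives those ending in $i_0\dots i_n$ the weight $u^-_{i_0}e^{-nh}$. This is the transversal measure of Margulis, Ruelle, and Sullivan \cite{RuelleSullivan}. We define
\begin{equation}
\nu(\varphi)=\frac1Z\int d\nu^\perp(\omega)\int_{P_\omega}\varphi\,d\ell,
\label{nu}
\end{equation}
where $Z$ ensures $\nu(1)=1$.

The masses of small balls follow from the usual Moran cover argument \cite{Pesin1997}. Let $E^s$ and $E^u$ denote the stable and unstable directions. Given $\bx\in\Lambda$ and $r\le r_0$, let $n$ and $n'$ be the first times at which $\|Df^{-n}|E^s(\bx)\|$ and $\|Df^{n'}|E^u(\bx)\|$ exceed $1/r$. Consider the cylinder sets that prescribe the symbols at times $-n,\dots,n'$. By bounded distortion, those meeting $B_r(\bx)$ are rectangles with both sides $\asymp r$. Their number is bounded, and they lie in $B_{Cr}(\bx)$. Multiplying $r$ by a constant changes $n$ and $n'$ by bounded amounts. Hence, (c) and Eq.~(\ref{nu}) give
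\begin{equation}
\begin{split}
\mu(B_r(\bx))&\asymp r\,\|Df^{-n}|E^u(\bx)\|,\\
\nu(B_r(\bx))&\asymp r\,e^{-nh}.
\end{split}
\label{balls}
\end{equation}
At a periodic point, $n=\ln(1/r)/|\lambda_s|+O(1)$, and therefore
\begin{equation}
\mu(B_r(\bp))\asymp r^{D_\mu(\bp)},\qquad \nu(B_r(\bp))\asymp r^{D_\nu(\bp)}.
\label{ballsp}
\end{equation}
Every admissible word can be closed to a periodic one by adding a bounded number of symbols. Applying this to the past of $\bx$ yields, uniformly on $\Lambda$,
\begin{equation}
r^{D}/C\le\mu(B_r(\bx))\le Cr^{D'},\quad D'=\inf_\bp D_\mu(\bp)>1.
\label{uniform}
\end{equation}

\paragraph*{Threshold selection.}
We first determine the scales at which the trajectory represents $\mu$. Estimates of this type are known for cover and blanket times \cite{Barany2023,JurgaTodd2026}, and connectivity has been studied for independent samples from fractal measures \cite{Kozma2006,Dettmann2018}.

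Fix $\zeta>0$. The cylinders $U$ through time zero with $\mu(U)\ge N^{\zeta-1}$ have length $O(\ln N)$, so their number is polynomial in $N$. For each of them, split the times $1,\dots,N$ into $O(\ln N)$ arithmetic progressions whose spacing exceeds the length of $U$ by a sufficiently large constant. By the Gibbs property, the probability of a visit to $U$, conditioned on all earlier outcomes in the same progression, lies between $\mu(U)/C$ and $C\mu(U)$. Chernoff's bound shows that the total number of visits is $\asymp N\mu(U)$, except with probability $O(e^{-cN^\zeta/\ln N}\ln N)$. By the Borel--Cantelli lemma, almost surely this holds for all these cylinders once $N$ is large. Consequently, for each $z'<1/D$,
\begin{equation}
\#\{v:\bx_v\in B_r(\bx)\}\asymp N\mu(B_r(\bx))
\label{count}
\end{equation}
for all $\bx\in\Lambda$ and $N^{-z'}\le r\le r_0$.

Choose $a>0$ with $z(1+a)<1/D$ and $1+a<D'$, and put $\delta=\eps^{1+a}$. For small $\eps_0$, Eqs.~(\ref{uniform}) and (\ref{count}) imply two sampling properties throughout the range (\ref{window}):

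(S1) Every point of $\Lambda$ lies within $\delta$ of a state.

(S2) Every $\eps$-ball centered on $\Lambda$ contains at most $N\delta$ states.

Since $\Lambda$ is connected, any two states are joined by a chain of points of $\Lambda$ with steps below $\eps/2$. By (S1), the nearest states form a walk in the network. This proves the first part of (i).

Now let $\eps=N^{-z}$ with $z>1/D$. Take a periodic point $\bp$ with $D_\mu=D_\mu(\bp)>1/z$, and a number $\chi$ with
\[
\max\{0,\,1/z+1-D_\mu\}<\chi<\min\{1,\,1/z\}.
\]
Define $r$ by $Nr^{D_\mu-1}=\eps^{-\chi}$. Then $r\to0$ and $r/\eps\to\infty$. In a chart centered at $\bp$, (c) and Eq.~(\ref{ballsp}) give
\[
\mu\big([s,s']\times[-2r,2r]\big)\asymp(s'-s)\,r^{D_\mu-1}.
\]
By porosity, both $[r,2r]$ and $[-2r,-r]$ contain a gap of width $\theta r\gg\eps$, which no edge can cross. Consider the strip between these gaps with $|s|\le s_*$, where $s_*$ is small and fixed. An edge leaving it must end in one of two adjacent slabs of length $C\eps$. The probability that they contain a state is at most $CN\eps r^{D_\mu-1}=C\eps^{1-\chi}\to0$. The strip itself contains a cylinder of measure $\asymp r^{D_\mu-1}=N^{z\chi-1}$, so it contains a state with probability tending to one. The probability that it contains $\bx_1$ tends to zero. This proves the second part of (i).

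With the usual scaling $\rho\sim\eps^{D_2}$, where $D_2$ is the correlation dimension, the critical edge density is $N^{-D_2/D}$ to leading exponential order. Whenever $D_2<D$, connectivity thus requires a mean degree that grows like a power of $N$.

\paragraph*{Geometry of shortest paths.}
The proof of (ii) uses only (S1) and (S2) about the data. We begin by constructing long charts. Given $\bx\in\Lambda$ and $L\ge2$, an iterate $f^{-K}$ with $K=O(\ln L)$ shrinks the unstable arc of length $2L$ centered at $\bx$ into one of the charts of (a), at a fixed distance from its boundary. Map a strip around this arc forward by $f^K$, and replace the first coordinate by arc length along the central strand. This yields a chart $\Psi$ on $[-L,L]\times[-w,w]$, with $w$ independent of $L$ and $\bx$, such that
\[
\Psi(0,0)=\bx,\qquad\|\partial_s\Psi(s,0)\|=1 .
\]
In this chart, $\Lambda$ is again $[-L,L]\times T$. The transversal coordinate has only been translated, so $\theta$ is unchanged.

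The first two derivatives of $f^{\pm K}$ grow at most exponentially in $K$. Hence there is a constant $A$ such that the $C^{1+\alpha}$ norm of $\Psi$ and the Lipschitz constants of $\Psi^{\pm1}$ are at most $L^A$. For the same reason, we may assume that the chart contains all points of $\Lambda$ within $L^{-A}$ of the image of $[-L+1,L-1]\times[-w/2,w/2]$.

Put $L=\eps^{-\gamma}$. The symbol $\eta$ stands for any error term bounded by $CL^{A'}\eps^{\zeta'}$, with positive constants $C,A',\zeta'$ that depend on neither $\gamma$ nor the path. Multiplying $\eta$ by a fixed power of $L$ gives another such term. Only finitely many occur below. We can therefore fix first $\gamma>0$ and then $\eps_0$ so small that all of them are below $1/L$ and $L$ is large.

We claim that \textit{every shortest path $\by_0,\dots,\by_n$ with $\eps n\le L/2$ splits into at most $2Q$ consecutive runs, where $Q=\lceil2/\theta\rceil$, such that on a run beginning at $\by_i$}
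\begin{equation}
\big\|\by_l-\Psi\big(s_i\pm\eps(l-i),0\big)\big\|\le\eta .
\label{run}
\end{equation}
Here $\Psi$ is the chart at $\by_0$, $\by_l=\Psi(s_l,t_l)$, and the sign is fixed on each run. The essential point is that $Q$ does not grow with $L$. The proof has four steps.

(1) \textit{Confinement.} An edge changes each coordinate by at most $L^A\eps$. Let $W=2L^A\eps/\theta$. By porosity, both $[0,W]$ and $[-W,0]$ contain a gap of width $2L^A\eps$. Thus $|t_l|\le W$ as long as the path stays in the chart.

For $0\le\eps(j-i)\le\sqrt\eps$, we have $|s_j-s_i|\le L^A\sqrt\eps$. Comparing a chord of the central strand with its arc length gives
\begin{align*}
\eps(j-i)&\ge\|\by_j-\by_i\|\\
&\ge|s_j-s_i|-L^A|s_j-s_i|^{1+\alpha}-2L^AW\\
&\ge|s_j-s_i|-\eta\sqrt\eps .
\end{align*}
Summing over at most $CL/\sqrt\eps$ such blocks, we obtain
\begin{equation}
|s_j-s_i|\le\eps(j-i)+\eta\qquad(i\le j).
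\label{speed}
\end{equation}
In particular $|s_j|\le L/2+\eta$, so the next vertex again lies in the chart. By induction, these bounds hold along the whole path.

(2) \textit{Two admissible moves.} Assign to each point of $\Lambda$ a nearest state, and let $d$ be the network distance between the assigned states. By (S1), points closer than $\eps-2\delta$ have $d\le1$. On a strand with $|t|\le W$, we have $\|\partial_s\Psi\|\le1+\eta$. Subdividing it into steps of length $\eps-3\delta$ gives
\begin{equation}
\eps\,d\big(\Psi(s,t),\Psi(s',t)\big)\le|s-s'|+\eta .
\label{along}
\end{equation}

The separation of neighboring strands is described by
\[
J(s)=\min_{g\in\mathbb{R}}\|g\,\partial_s\Psi(s,0)+\partial_t\Psi(s,0)\|,
\]
where any minimizer satisfies $|g|\le2L^A$. For coordinate pairs $\xi,\xi'$ within $CL^{2A}\eps$ of $(s,0)$,
\begin{equation}
\|\Psi(\xi')-\Psi(\xi)-D\Psi(s,0)(\xi'-\xi)\|\le\eta\eps .
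\label{linear}
\end{equation}
Hence, if an edge of the path has the endpoint $\by_q$ and changes $t$ by at least $\tau>0$, then
\begin{equation}
J(s_q)\le(1+\eta)\,\eps/\tau .
\label{pinch}
\end{equation}

Conversely, suppose that $t,t'\in T\cap[-W,W]$ satisfy $J(s_q)|t'-t|\le(1-\frac1{4Q})\eps$. By Eq.~(\ref{linear}), the points $\Psi(s_q,t)$ and $\Psi(s_q+g(t'-t),t')$ are closer than $\eps-2\delta$. Returning to $s_q$ along the strand $t'$ by Eq.~(\ref{along}), we find
\begin{equation}
\eps\,d\big(\Psi(s_q,t),\Psi(s_q,t')\big)\le\eta .
\label{across}
\end{equation}

(3) \textit{Bundles of strands.} Let $I=[\min_l t_l,\max_l t_l]$ and $\Delta=\max_l|t_{l+1}-t_l|$, and assume for now that $\Delta>0$. Each component of $I\setminus T$ is jumped over by some edge, so its length is at most $\Delta$. Porosity then gives $|I|\le\Delta/\theta$. It follows that fewer than $Q$ of these gaps are longer than $\Delta/2$.

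Divide $(\Delta/2,\Delta]$ into $Q$ half-open intervals of equal length. One of them, with right endpoint $\tau$, contains no gap length. Every gap is therefore either \textit{wide} (longer than $\tau$) or \textit{narrow} (not longer than $\tau'=(1-\frac1{2Q})\tau$). The wide gaps cut $T\cap I$ into at most $Q$ \textit{bundles}.

Call $\by_q$ a \textit{switch} if it is an endpoint of an edge of the path that changes $t$ by at least $\tau$. Any two values $t,t'$ in one bundle are joined by a chain in $T$ with steps of at most $\tau'$. If each step is taken as long as possible, any two consecutive steps together advance by more than $\tau'$. Since $\tau'\ge\Delta/4$, the chain has at most $8/\theta+1$ steps. At a switch, Eq.~(\ref{pinch}) gives $J(s_q)\tau'\le(1-\frac1{4Q})\eps$, so Eq.~(\ref{across}) applies to each step. Thus, at any switch, Eq.~(\ref{across}) holds for \textit{all} $t,t'$ in a common bundle.

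(4) \textit{Shortcuts.} Cut the path after its last visit to the bundle of $\by_0$, and repeat this with the remainder. Each bundle is used at most once. We obtain at most $Q$ segments, each of which begins and ends in one bundle.

Every segment contains a switch. If there is only one segment, it contains the edge realizing $\Delta\ge\tau$. Otherwise, each segment adjoins a cut, and the edge at a cut crosses a wide gap.

Let $\by_i,\dots,\by_j$ be a segment with a switch $\by_q$. Its endpoints can also be joined by following the strand $t_i$ to $s_q$, changing there to $t_j$, and following that strand to $s_j$. The segment is itself a shortest path, so Eqs.~(\ref{along}) and (\ref{across}) imply
\begin{equation}
\eps(j-i)\le|s_q-s_i|+|s_j-s_q|+\eta .
\end{equation}
Together with Eq.~(\ref{speed}), this gives
\[
|s_q-s_i|\ge\eps(q-i)-\eta,\quad|s_j-s_q|\ge\eps(j-q)-\eta .
\]
Suppose, for example, that $s_q\ge s_i$, and let $i\le l\le q$. Then Eq.~(\ref{speed}) yields $s_l\le s_i+\eps(l-i)+\eta$, and also
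\[
s_l\ge s_q-\eps(q-l)-\eta\ge s_i+\eps(l-i)-\eta .
\]
Since $|t_l|\le W$, Eq.~(\ref{run}) follows. The same argument applies after $q$, so each segment consists of at most two runs. If $\Delta=0$, Eq.~(\ref{along}) directly gives $\eps n\le|s_n-s_0|+\eta$, and the whole path is one run. This proves the claim.

\paragraph*{Long unstable arcs.}
Unstable arcs equidistribute with respect to $\nu$ \cite{Marcus1975,BowenMarcus1977}, and rates are known in related settings \cite{Bufetov2014,Ures2022}. For completeness, we derive the version needed here. There is $\beta\in(0,1)$ such that, for every unstable arc $\Gamma$ and every $\varphi$ with $\nu(\varphi)=0$,
\begin{equation}
\Big|\int_\Gamma\varphi\,d\ell\Big|\le C\Lip\,[1+\ell(\Gamma)]^{1-\beta}.
\label{equi}
\end{equation}

Plaques whose pasts agree in the last $j+1$ symbols are exponentially close as $C^1$ arcs. The integrals of any Lipschitz $\varphi$ over them differ by at most $C\vartheta^j\Lip$. Take $j=\lfloor n/2\rfloor$. The number of plaques in $f^nP_\omega$ whose past ends in $i_0\dots i_j$ is $(M^{n-j})_{\omega_0i_0}$. By Eq.~(\ref{PF}), this equals $e^{nh}u^+_{\omega_0}$ times the $\nu^\perp$-weight of that word, up to a relative error $O(\vartheta^{n-j})$. Summation over the words gives
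\[
\int_{f^nP_\omega}\!\!\varphi\,d\ell=e^{nh}\big[Zu^+_{\omega_0}\nu(\varphi)+O(\vartheta^{n/2}\Lip)\big].
\]
Call $f^nP_\omega$ a tile of level $n$. Its length is $\asymp e^{nh}$. If $\nu(\varphi)=0$, the integral over it is $O(e^{nh(1-\beta)}\Lip)$ for some $\beta\in(0,1)$.

Now let $\Gamma$ lie in a tile. Each tile consists of a bounded number of tiles of the next lower level. Apart from two end pieces of bounded length, $\Gamma$ is therefore the union of its maximal subtiles, with a bounded number at each level $n$ such that $e^{nh}\le C\ell(\Gamma)$. Summing the geometric series proves Eq.~(\ref{equi}) in this case. By mixing, the images of the middle third of a plaque become dense in $\Lambda$, while those of the outer thirds become arbitrarily long. Every unstable arc is thus a $C^1$ limit of arcs lying in tiles, and Eq.~(\ref{equi}) holds in general.

\paragraph*{Betweenness centrality.}
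To prove (ii), we may subtract a constant and assume $\nu(\varphi)=0$. By Eq.~(\ref{run}), the sum $\eps\sum_l\varphi(\by_l)$ over a run differs by at most $\eta\Lip$ from the integral of $\varphi$ over an unstable arc of length at most $L$. By Eq.~(\ref{equi}), it is therefore $O(L^{1-\beta}\Lip)$.

Consider any shortest path from $i$ to $j$, with $d_{ij}$ edges. Its interior vertices can be divided into at most $1+2\eps d_{ij}/L$ subpaths to which the claim applies. Each has at most $2Q$ runs. The sum of $\varphi$ over the interior vertices is thus at most $C\Lip L^{-\beta}(d_{ij}+L/\eps)$ in modulus. This bound holds for each shortest path separately, so their multiplicities need not be known. Equation~(\ref{bdef}) gives
\begin{equation}
\Big|\sum_vb_v\varphi(\bx_v)\Big|\le C\Lip L^{-\beta}\sum_{i\ne j}\Big(d_{ij}+\frac L\eps\Big),
\label{numerator}
\end{equation}
whereas $\sum_vb_v=\sum_{i\ne j}(d_{ij}-1)$.

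It remains to compare these two sums. By step (1), all vertices within $L/(2\eps)$ edges of a given vertex lie in $\Psi([-L,L]\times[-W,W])$. This set is covered by $CL^{A'}/\eps$ sets of diameter below $\eps$. By (S2), it contains at most $CL^{A'}\eps^aN=\eta N$ states. Hence at least half of all pairs have $d_{ij}>L/(2\eps)$, and the sum on the right of Eq.~(\ref{numerator}) is at most $C\sum_vb_v$. This proves Eq.~(\ref{main}) with $c=\beta\gamma$.

\paragraph*{Unstable periodic orbits.}
For (iii), let $j=\lfloor k/3\rfloor$. Up to $O(\vartheta^j\Lip)$, the function $\varphi\circ f^{-k}$ on $P_\omega$ is determined by the word $\mathsf{w}=\omega_{-k-j}\dots\omega_{-k+j}$. Up to $O(\vartheta^j)$, the length of $P_\omega$ is determined by $\mathsf{w}'=\omega_{-j}\dots\omega_0$. By Eq.~(\ref{PF}), the joint $\nu^\perp$-weight of these words is
\begin{multline*}
u^-_{\omega_{-k-j}}e^{-(k+j)h}(M^{k-2j})_{\omega_{-k+j}\,\omega_{-j}}\\
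=\mu_0(\mathsf{w})\,\nu^\perp(\mathsf{w}')\,[1+O(\vartheta^j)].
\end{multline*}
Inserting this into Eq.~(\ref{nu}) yields
\begin{equation}
\nu(\varphi\circ f^{-k})=\mu_0(\varphi)+O(\vartheta^{k/3}\Lip).
\end{equation}
Now apply Eq.~(\ref{main}) to $\varphi\circ f^{-k}$, whose Lipschitz norm is at most $e^{Ck}\Lip$. For small $\kappa$, both $e^{Ck}\eps^{\beta\gamma}$ and $\vartheta^{k/3}$ decay as powers of $\eps$. This proves Eq.~(\ref{lag}) after reducing $c$.

For (iv), Eq.~(\ref{scalmu}) follows from Eqs.~(\ref{ballsp}) and (\ref{count}). To obtain Eq.~(\ref{scalnu}), apply Eq.~(\ref{main}) to cutoff functions with Lipschitz norm $O(1/r)$. The share of betweenness in $B_r(\bp)$ then lies between $\nu(B_{r/2}(\bp))-C\eps^{\beta\gamma}/r$ and $\nu(B_{2r}(\bp))+C\eps^{\beta\gamma}/r$. By Eq.~(\ref{balls}), $\nu(B_{r/2})$ is bounded below by a fixed power of $r$, uniformly on $\Lambda$. The errors are therefore negligible for $r\ge\eps^\kappa$ if $\kappa$ is small. Equation~(\ref{ballsp}) completes the proof.

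Dividing Eq.~(\ref{scalnu}) by Eq.~(\ref{scalmu}), we can compare the mean betweenness near a UPO with that of the whole network:
\begin{equation}
\frac{\langle b_v\rangle_{B_r(\bp)}}{\langle b_v\rangle}\asymp r^{\,[h-\lambda_u(\bp)]/|\lambda_s(\bp)|}.
\label{contrast}
\end{equation}
On these attractors, a suppression like that reported in \cite{Donner2010} thus occurs, in the sense that the ratio tends to zero with $r$, exactly when $\lambda_u(\bp)<h$. Orbits with $\lambda_u(\bp)>h$ appear as peaks. Furthermore,
\begin{equation}
\frac{|\lambda_s(\bp)|}{h}=\frac1{D_\nu(\bp)-1},\qquad
\frac{\lambda_u(\bp)}{h}=\frac{D_\mu(\bp)-1}{D_\nu(\bp)-1}.
\end{equation}
Once the position of a UPO is known, both exponents can therefore be obtained in units of $h$ without using the time order of the data. The density of states alone gives only their ratio. The unit $h$ cannot be inferred from $\mu$ and $\nu$, since $f$ and $f^2$ share both measures. Because Eq.~(\ref{balls}) involves only the past of $\bx$, the same exponents hold at every point of the unstable manifold of $\bp$.

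If at least one UPO has $\lambda_u\ne h$, then both signs of the exponent in Eq.~(\ref{contrast}) occur. Indeed, comparing the weights of the words along that orbit shows $\mu\ne\mu_0$. If $\lambda_u\ge h$ held for all UPOs, closing words to periodic ones would give $\mu\le C\mu_0$, and ergodicity would force $\mu=\mu_0$. The case $\lambda_u\le h$ is symmetric. The condition is open and dense, since a small perturbation can change a Floquet multiplier but leaves $h$ fixed.

Under the same condition, betweenness condenses. Choose a continuous $\varphi$ with $\mu(\varphi)\ne\mu_0(\varphi)$. The points whose backward time average of $\varphi$ equals $\mu_0(\varphi)$ form a union of plaques with $\mu$-measure zero. This set has full $\nu$-measure, because $\mu_0$ induces the equivalent distribution $u^+_{\omega_0}\nu^\perp$ on pasts. Hence $\mu$ and $\nu$ are mutually singular, and there are Lipschitz functions $0\le\psi\le1$ with $\mu(\psi)$ and $1-\nu(\psi)$ arbitrarily small. Apply the ergodic theorem and Eq.~(\ref{main}) to $\psi$, and select the vertices with $\psi>1/2$. It follows that, as $N\to\infty$ and $\eps\to0$ within the range (\ref{window}), a set of $o(N)$ vertices carries a fraction $1-o(1)$ of the total betweenness.

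In summary, we have replaced the empirical link between betweenness and UPOs by limit laws that hold for a whole class of strange attractors. The frequency of visits weights each strand by the inverse of its past expansion, whereas shortest paths weight all pasts of a given length comparably. Betweenness therefore gives access to the measure of maximal entropy from a single typical trajectory. The lagged averages (\ref{lag}) and the exponents in Eq.~(\ref{contrast}) are, in the limit, free of the dependence on metric, embedding, and initial condition discussed in \cite{Donner2010}.

We close with the limits of these results. They are asymptotic, the exponents $c$ and $\kappa$ have not been optimized, and they describe betweenness summed over small regions rather than at individual vertices. The proof requires uniform hyperbolicity and a single contracting direction, which allows one function $J(s)$ to govern all jumps between strands. Whether similar laws hold for solenoids in higher dimensions, for the H\'enon map, or for the Lorenz and R\"ossler flows remains open.

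\begin{thebibliography}{99}
\bibitem{Zou2019} Y. Zou, R. V. Donner, N. Marwan, J. F. Donges, and J. Kurths, Phys. Rep. \textbf{787}, 1 (2019).
\bibitem{Marwan2009} N. Marwan, J. F. Donges, Y. Zou, R. V. Donner, and J. Kurths, Phys. Lett. A \textbf{373}, 4246 (2009).
\bibitem{Donner2010NJP} R. V. Donner, Y. Zou, J. F. Donges, N. Marwan, and J. Kurths, New J. Phys. \textbf{12}, 033025 (2010).
\bibitem{Freeman1977} L. C. Freeman, Sociometry \textbf{40}, 35 (1977).
\bibitem{Donner2010} R. V. Donner, Y. Zou, J. F. Donges, N. Marwan, and J. Kurths, Phys. Rev. E \textbf{81}, 015101(R) (2010); arXiv:1001.4620.
\bibitem{Donner2011} R. V. Donner, J. Heitzig, J. F. Donges, Y. Zou, N. Marwan, and J. Kurths, Eur. Phys. J. B \textbf{84}, 653 (2011).
\bibitem{Donges2012} J. F. Donges, J. Heitzig, R. V. Donner, and J. Kurths, Phys. Rev. E \textbf{85}, 046105 (2012).
\bibitem{Eroglu2014} D. Eroglu, N. Marwan, S. Prasad, and J. Kurths, Nonlin. Processes Geophys. \textbf{21}, 1085 (2014).
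\bibitem{Jacob2016} R. Jacob, K. P. Harikrishnan, R. Misra, and G. Ambika, Phys. Rev. E \textbf{93}, 012202 (2016).
\bibitem{Kraemer2018} K. H. Kraemer, R. V. Donner, J. Heitzig, and N. Marwan, Chaos \textbf{28}, 085720 (2018).
\bibitem{Giles2015} A. P. Kartun-Giles, O. Georgiou, and C. P. Dettmann, \textit{Betweenness centrality in dense random geometric networks}, arXiv:1410.8521.
\bibitem{Verbavatz2022} V. Verbavatz and M. Barthelemy, Phys. Rev. E \textbf{105}, 054303 (2022).
\bibitem{Plykin1974} R. V. Plykin, Math. USSR Sb. \textbf{23}, 233 (1974).
\bibitem{Kuznetsov2012} S. P. Kuznetsov, \textit{Hyperbolic Chaos: A Physicist's View} (Springer, Berlin, 2012).
\bibitem{Marcus1975} B. Marcus, Israel J. Math. \textbf{21}, 111 (1975).
\bibitem{BowenMarcus1977} R. Bowen and B. Marcus, Israel J. Math. \textbf{26}, 43 (1977).
\bibitem{Bowen1971} R. Bowen, Trans. Amer. Math. Soc. \textbf{154}, 377 (1971).
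\bibitem{Grebogi1988} C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. A \textbf{37}, 1711 (1988).
\bibitem{PalisTakens} J. Palis and F. Takens, \textit{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, Cambridge, 1993), Chap.~4 and Appendices 1 and 2.
\bibitem{PintoRand} A. A. Pinto and D. A. Rand, Bull. London Math. Soc. \textbf{34}, 341 (2002).
\bibitem{Bowen1975} R. Bowen, \textit{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics Vol.~470 (Springer, Berlin, 1975).
\bibitem{PesinSinai} Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam. Systems \textbf{2}, 417 (1982).
\bibitem{RuelleSullivan} G. A. Margulis, Funct. Anal. Appl. \textbf{4}, 55 (1970); D. Ruelle and D. Sullivan, Topology \textbf{14}, 319 (1975).
\bibitem{Pesin1997} Ya. B. Pesin, \textit{Dimension Theory in Dynamical Systems} (University of Chicago Press, Chicago, 1997).
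\bibitem{Barany2023} B. B\'ar\'any, N. Jurga, and I. Kolossv\'ary, \textit{On the convergence rate of the chaos game}, Int. Math. Res. Not. \textbf{2023}, 4456.
\bibitem{JurgaTodd2026} N. Jurga and M. Todd, \textit{Dynamical blanket times}, arXiv:2606.18926.
\bibitem{Kozma2006} G. Kozma, Z. Lotker, and G. Stupp, \textit{On the connectivity of the Poisson process on fractals}, arXiv:math/0604261.
\bibitem{Dettmann2018} C. P. Dettmann, J. Stat. Phys. \textbf{172}, 679 (2018); arXiv:1710.11043.
\bibitem{Bufetov2014} A. I. Bufetov, Mosc. Math. J. \textbf{14}, 205 (2014).
\bibitem{Ures2022} R. Ures, M. Viana, F. Yang, and J. Yang, \textit{Maximal transverse measures of expanding foliations}, arXiv:2212.05172.
\end{thebibliography}

\end{document}
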